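\documentclass[reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\MLP}{\mathscr{M}^{\mathbb{L}}_{\mathbb{P}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Lin}{Lin}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The well-behaved classes of $\sigma$-scattered partial orders}
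\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an intrinsic definition of $\sigma$-scattered for arbitrary partial orders. We then determine exactly which classes of $\sigma$-scattered partial orders are well-behaved, a strong form of better-quasi-order: they are the classes whose finite suborders are well-quasi-ordered with two labels. This extends theorems of Laver, Corominas, Thomass\'e and McKay. Its countable case answers a question of Pouzet. The same theorem holds for graphs and, with all finite sets of labels in place of two labels, for binary relational structures.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Since Nash-Williams introduced better-quasi-orders (bqo) in \cite{NW}, a succession of classes of infinite partial orders have been shown to \emph{preserve bqo}, that is, to be bqo under embeddability when their points carry labels from any bqo. Laver did this for $\sigma$-scattered linear orders \cite{Laver1} and $\sigma$-scattered trees \cite{Laver2}, Corominas for countable forests \cite{Cor}, and Thomass\'e for countable $N$-free orders \cite{Tse}. K\v{r}\'{\i}\v{z} \cite{Kriz} established a stronger property, that of being \emph{well-behaved} (Definition \ref{def:wb}), for $\sigma$-scattered linear orders and for structured trees.

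McKay \cite{McKay} unified these results. From a class $\mathbb{L}$ of linear orders and a class $\mathbb{P}$ of permitted indecomposable suborders he builds a class $\MLP$ of partial orders, and he proves that it is well-behaved if $\mathbb{L}$ and $\mathbb{P}$ are. (He reports that Delhomm\'e obtained the countable case independently.) The theorem gives no means of deciding whether $\mathbb{P}$ is well-behaved, and in its main application the members of $\mathbb{P}$ have bounded finite size. For this reason it leaves open the following question of Pouzet \cite{Pouzet}, see \cite[Section 8]{McKay}. If a class of finite partial orders preserves bqo, is the class of countable orders whose finite suborders all belong to it a bqo?

We replace the hypothesis on $\mathbb{P}$ by a condition on finite orders that is both necessary and sufficient. The statement uses three notions.
\begin{itemize}
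\item A subset of a partial order $P$ is \emph{scattered in $P$} if it cannot be split forever, in the pattern of a binary tree, by comparison with points of $P$ (Definition \ref{def:scat}).
\item $P$ is \emph{$\sigma$-scattered} if it is a countable union of such subsets. Every countable order is $\sigma$-scattered.
\item A class is \emph{$n$-wqo} if it is well-quasi-ordered when points are labelled from an antichain of size $n$.
\end{itemize}

\begin{thm}\label{thm:intro}
For any class $\mathbb{K}$ of $\sigma$-scattered partial orders the following are equivalent.
\begin{enumerate}
\item $\mathbb{K}$ is well-behaved.
\item $\mathbb{K}$ preserves bqo.
\item The class of finite suborders of members of $\mathbb{K}$ is $2$-wqo.
\end{enumerate}
\end{thm}

Nothing is assumed here about the infinite indecomposable suborders, which may have any cardinality. Theorem \ref{thm:intro} answers Pouzet's question positively. For classes of $\sigma$-scattered orders it also answers the question of Thomas \cite{Thomas} whether preserving bqo implies being well-behaved. It contains every case of McKay's theorem in which $\mathbb{L}$ and $\mathbb{P}$ consist of $\sigma$-scattered orders. The table lists some special cases, which are justified in Section \ref{sec:cor}.

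\begin{center}
\begin{tabular}{|l|l|}
\hline
Class & Finite suborders\\ \hline\hline
$\sigma$-scattered linear orders \cite{Laver1,Kriz} & chains\\ \hline
$\sigma$-scattered trees \cite{Laver2}, countable forests \cite{Cor} & forests\\ \hline
Countable $N$-free orders \cite{Tse} & $N$-free orders\\ \hline
$\mathscr{M}^{\mathscr{M}}_{\mathscr{I}_n}$ \cite{McKay} & indecomposable subsets have size $\leq n$\\ \hline
Theorem \ref{thm:intro} & any $2$-wqo class\\ \hline
\end{tabular}
\end{center}

The closest recent work concerns well-quasi-orders of finite graphs. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that hereditary $2$-wqo classes of graphs have bounded clique-width. Dumas and Lopez \cite{DL} proved that hereditary $2$-wqo classes of bounded clique-width remain wqo with labels from any wqo. We use both results. Their conclusions do not extend formally to bqo or to infinite structures, and for that we need two structure theorems.

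The first says that the classes of finite structures in question are obtained by alternating two operations finitely often: closing under substitution, and recoding with finitely many colours. This description is akin to the nested trees of \cite{DL}, and it passes to infinite structures by compactness. However, the decomposition given by compactness need not be $\sigma$-scattered, even if the structure is. The second structure theorem replaces it by one to which K\v{r}\'{\i}\v{z}'s results apply.

Section \ref{sec:prelim} contains the definitions. The two structure theorems are proved in Sections \ref{sec:finite} and \ref{sec:trees}. Section \ref{sec:wb} deduces the main theorem (Theorem \ref{thm:main}), and Section \ref{sec:cor} gives applications and shows that the hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary structures}
Our induction passes through quotients that are not partial orders, so we work with binary structures throughout. We write $[k]=\{1,\dots,k\}$.

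\begin{defn}
An \emph{alphabet} is a finite set $\Sigma$ with an involution $\lambda\mapsto\overline\lambda$. A \emph{structure} over $\Sigma$ is a pair $M=(V,e)$, where $V\neq\emptyset$ and $e$ assigns a letter to each ordered pair of distinct points, with $e(y,x)=\overline{e(x,y)}$. An \emph{embedding} is an injection preserving $e$. Substructures are always induced. A \emph{class} of structures has a single alphabet and is closed under isomorphism. It is \emph{hereditary} if it is closed under substructures.
\end{defn}

Partial orders are structures over $\{<,>,\perp\}$, and graphs are structures over two letters.

\begin{defn}
A non-empty set $X\subseteq V$ is an \emph{interval} if $e(x,z)=e(x',z)$ for all $x,x'\in X$ and $z\notin X$. We call $M$ \emph{indecomposable} if its only intervals are $V$ and the singletons. Given a \emph{colouring} $c:V\to[k]$, we call $X$ a \emph{$c$-interval} if the same equation holds whenever $c(x)=c(x')$.

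If $\Y$ is a non-empty set of pairwise disjoint $c$-intervals, the \emph{quotient} $M/\Y$ is the structure $(\Y,e^c)$, where
\[e^c(Y,Z)=\{(c(y),e(y,z),c(z))\mid y\in Y,\ z\in Z\}.\]
Its alphabet $\Sigma^{(k)}$ is the power set of $[k]\times\Sigma\times[k]$, with the involution induced by $(a,\lambda,b)\mapsto(b,\overline\lambda,a)$.
\end{defn}

Between disjoint $c$-intervals $Y$ and $Z$, the letter $e(y,z)$ depends only on $c(y)$ and $c(z)$. So $e^c(Y,Z)$ describes a function $c(Y)\times c(Z)\to\Sigma$, from which $e(y,z)$ can be read off. Note also that if $X$ is a $c$-interval, then every $c$-interval of the substructure on $X$ is a $c$-interval of $M$.

\subsection{Basic bqo theory}

\begin{defn}\label{def:wb}
Let $Q$ be a quasi-order. A \emph{$Q$-array} is a locally constant map $f:[B]^\omega\to Q$, where $B\subseteq\omega$ is infinite and $[B]^\omega$ is the space of its infinite subsets. It is \emph{bad} if $f(X)\not\leq f(X\setminus\{\min X\})$ for all $X$. We call $Q$ \emph{bqo} if it has no bad array, and \emph{wqo} if every sequence $(q_i)_{i\in\omega}$ has $i<j$ with $q_i\leq q_j$.

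For a class $\mathbb{K}$, let $\mathbb{K}(Q)$ consist of its members equipped with \emph{labellings} $q:V\to Q$. We put $(M,q)\leq(M',q')$ if some embedding $\varphi:M\to M'$ has $q(x)\leq q'(\varphi(x))$ for all $x$. Then $\mathbb{K}$
\begin{itemize}
\item is \emph{$n$-wqo} if $\mathbb{K}(Q)$ is wqo for the antichain $Q$ of size $n$;
\item \emph{preserves bqo} if $\mathbb{K}(Q)$ is bqo for every bqo $Q$;
\item is \emph{well-behaved} if for every quasi-order $Q$ and bad array $f:[B]^\omega\to\mathbb{K}(Q)$ there are an infinite $B'\subseteq B$ and a bad array $h:[B']^\omega\to Q$ such that each $h(X)$ is the label of a point of $f(X)$. We call $h$ a \emph{witness} for $f$.
\end{itemize}
\end{defn}

A well-behaved class preserves bqo, and a class that preserves bqo is $n$-wqo for all $n$. All three properties pass to subclasses.

\begin{remark}\label{rk:GP}
Let $F$ be a finite antichain. By the Galvin--Prikry theorem \cite{GP}, a bad $(F\times Q)$-array has a restriction whose first coordinate is constant. The second coordinate of that restriction is a bad $Q$-array.
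\end{remark}

\begin{defn}
Let $\OO$ be a class of structures. An \emph{$\OO$-structured tree} is a rooted tree in which each node has finitely many predecessors, and the set of children of each non-leaf node carries a structure from $\OO$. An \emph{embedding} of such trees is an injective map $\varphi$ on nodes that preserves meets and has the following property. For each non-leaf $t$, sending a child $s$ of $t$ to the child of $\varphi(t)$ on the path to $\varphi(s)$ is an embedding of structures. Definition \ref{def:wb} applies to these trees, with labels on the nodes.
\end{defn}

\begin{thm}[K\v{r}\'{\i}\v{z}]\label{thm:kriz}
\begin{enumerate}
\item The class of linear orders that are countable unions of suborders not embedding $\mathbb{Q}$ is well-behaved.
\item If $\OO$ is well-behaved, then so is the class of $\OO$-structured trees.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Kriz}. The statements are also recalled in \cite[Sections 4.1 and 8]{McKay}.
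\end{proof}

\subsection{$\sigma$-scattered structures}

\begin{defn}\label{def:scat}
Let $M=(V,e)$. A point $z$ \emph{separates} non-empty sets $B_0,B_1\subseteq V\setminus\{z\}$ if $e(\cdot,z)$ is constant on each of them and the two values differ. A \emph{splitting tree} in $A\subseteq V$ is a family $(A_s)_{s\in2^{<\omega}}$ of non-empty subsets of $A$ such that, for every $s$, the sets $A_{s0}$ and $A_{s1}$ are contained in $A_s$ and are separated by a point of $V$.

We call $A$ \emph{scattered in $M$} if there is no splitting tree in $A$. We call $M$ \emph{$\sigma$-scattered} if $V$ is a countable union of sets scattered in $M$. For a class $\C$ of finite structures, $\C^\sigma$ is the class of $\sigma$-scattered structures all of whose finite substructures lie in $\C$.
\end{defn}

Singletons are scattered, so countable structures are $\sigma$-scattered. Substructures of $\sigma$-scattered structures are $\sigma$-scattered. Splitting trees are a form of the trees behind Shelah's $2$-rank, or of the infinite Littlestone trees of \cite{BHMHY}. The next lemma gives the corresponding ordinal rank.

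\begin{lemma}\label{lem:rank}
One can assign an ordinal $\rk(B)$ to each non-empty set $B$ scattered in $M$, so that $\rk$ is monotone under inclusion and no two subsets of $B$ of rank $\rk(B)$ are separated by a point.
\end{lemma}
\begin{proof}
Let $R_0$ consist of the non-empty subsets of $V$. Let $R_{\beta+1}$ consist of the sets with two separated subsets in $R_\beta$, and take intersections at limits. Each $R_\beta$ is closed under supersets, so the sequence decreases to a final value $R_\infty$. Every member of $R_\infty$ has two separated subsets in $R_\infty$, and so is not scattered. Let $\rk(B)$ be the largest $\beta$ with $B\in R_\beta$.
\end{proof}

We also put $\rk(\emptyset)=-1$.

\begin{lemma}\label{lem:quot}
Every quotient $M/\Y$ of a $\sigma$-scattered structure is $\sigma$-scattered.
\end{lemma}
\begin{proof}
Partition $V$ into scattered sets $A_n$ $(n\in\omega)$. For $Y\in\Y$ and $a\in c(Y)$ choose a point $x_Y^a\in Y$ of colour $a$. Divide $\Y$ into countably many classes according to the set $\alpha=c(Y)$ and the sets $A_n$ containing the points $x^a_Y$ $(a\in\alpha)$.

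Suppose that one class has a splitting tree $(\Y_s)$, and let $B^a_s=\{x_Y^a\mid Y\in\Y_s\}$. By minimising the ranks one after another, find $s$ such that $\rk(B^a_t)=\rk(B^a_s)$ for all $a\in\alpha$ and all $t$ extending $s$. Let $Z$ separate $\Y_{s0}$ and $\Y_{s1}$. The two values of $e^c(\cdot,Z)$ are different functions on $\alpha\times c(Z)$, so they differ at some $(a,b)$. A point of $Z$ of colour $b$ then separates $B^a_{s0}$ and $B^a_{s1}$, contrary to Lemma \ref{lem:rank}.
\end{proof}

\section{Constructing the finite structures}\label{sec:finite}

\subsection{Depth}

\begin{defn}
Let $\C$ and $\D$ be classes of finite structures over $\Sigma$ and $\Gamma$. We call $\C$ \emph{reducible} to $\D$ if there are $k$ and $\theta:[k]\times\Gamma\times[k]\to\Sigma$ such that for each $(V,e)\in\C$ there are $(V,d)\in\D$ and $c:V\to[k]$ with
\begin{equation}\label{eq:red}
e(x,y)=\theta(c(x),d(x,y),c(y))\qquad(x\neq y).
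\end{equation}
\end{defn}

\begin{defn}
A family $\LL$ of non-empty sets is \emph{laminar} if any two members are disjoint or nested. A non-empty set $S$ is \emph{flat} for $\LL$ if every member of $\LL$ that contains two points of $S$ contains $S$. Let $\Sub(\D)$ be the class of finite structures that have a laminar family of intervals for which every flat set induces a member of $\D$.

A class of finite structures has \emph{depth at most $0$} if its members have at most two points. It has \emph{depth at most $n+1$} if it is reducible to $\Sub(\D)$ for some $\D$ of depth at most $n$.
\end{defn}

Thus $\Sub$ is closure under substitution. Reducibility is transitive, by pairing the colourings. So a class reducible to one of depth at most $n$ has depth at most $n$.

\begin{lemma}\label{lem:sub}
If $\D$ is hereditary and contains every indecomposable substructure of a finite structure $M$, then $M\in\Sub(\D)$.
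\end{lemma}
\begin{proof}
Take a maximal laminar family of intervals. It contains $V$ and the singletons. Let $S$ be flat with $|S|\geq2$, and let $X$ be the least member containing $S$. The maximal members properly inside $X$ partition $X$, and $S$ extends to a transversal of this partition. The transversal is indecomposable, since a non-trivial interval of it would give a union of parts that could be added to the family.
\end{proof}

\subsection{Linked hierarchies}
A \emph{hierarchy} on a finite set $V$ is a laminar family that contains $V$ and the singletons, and in which each non-singleton member is the disjoint union of two members. Its \emph{width} for a function $\rho$ on subsets of $V$ is the maximum of $\rho$ on its members. The \emph{rank-width} of a graph is the least width of a hierarchy when $\rho(X)$ is the rank over $\mathbb{F}_2$ of the adjacency matrix between $X$ and its complement.

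\begin{thm}[Duron, M\"ahlmann, Toru\'nczyk; Dumas, Lopez]\label{thm:DMT}
A hereditary $2$-wqo class of finite graphs has bounded rank-width and is $n$-wqo for every $n$.
\end{thm}
\begin{proof}
See \cite[Theorems 1.3 and 1.4]{DMT}, the second of which uses \cite{DL}. Bounded clique-width and bounded rank-width are equivalent by \cite{OS}.
\end{proof}

\begin{thm}[Geelen, Gerards, Whittle]\label{thm:GGW}
Let $\rho$ be an integer-valued function on the subsets of a finite set $V$, with $\rho(X)=\rho(V\setminus X)$ and $\rho(X\cap Y)+\rho(X\cup Y)\leq\rho(X)+\rho(Y)$. If there is a hierarchy of width at most $w$, then there is one, $\T$, which is also \emph{linked}: for all $X\subseteq X'$ in $\T$, the minimum of $\rho(Z)$ over all sets $X\subseteq Z\subseteq X'$ is attained by a member of $\T$.
\end{thm}
\begin{proof}
This is \cite[Theorem 2.1]{GGW}, with the branch-decomposition rooted by subdividing an edge. The case $X'=V$ holds because $\rho(V)$ is the minimum of $\rho$.
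\end{proof}

Let $M=(V,e)$ be finite. For disjoint $X,Y\subseteq V$ and $\lambda\in\Sigma$, let $A_\lambda[X,Y]$ be the $X\times Y$ matrix over $\mathbb{F}_2$ with a $1$ exactly where $e(x,y)=\lambda$. Put
\[\rho(X,Y)=\sum_{\lambda\in\Sigma}\operatorname{rank}A_\lambda[X,Y],\qquad\rho(X)=\rho(X,V\setminus X).\]
From now on width refers to this function. It satisfies the hypotheses of Theorem \ref{thm:GGW}: symmetry comes from the involution, and each summand is submodular by the usual inequality for ranks of submatrices (see \cite[Section 6]{OS}).

\begin{lemma}\label{lem:width}
If a class $\C$ of finite structures is $n$-wqo for all $n$, then there is $w$ such that each member has a linked hierarchy of width at most $w$.
\end{lemma}
\begin{proof}
For $M\in\C$ form a graph $G_M$ with copies $x^\circ$, $x^\bullet$ and $x^\lambda$ $(\lambda\in\Sigma)$ of each point $x$. Join $x^\circ$ to the other copies of $x$, and join $x^\bullet$ to $y^\lambda$ when $x\neq y$ and $e(x,y)=\lambda$. An induced subgraph of $G_M$ with two labels is described by a labelling of $M$ with $3^{|\Sigma|+2}$ labels. An embedding preserving the latter labels induces an embedding of the labelled subgraphs. So the induced subgraphs of the $G_M$ form a hereditary $2$-wqo class. By Theorem \ref{thm:DMT} their rank-width is at most some $u$.

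Take a hierarchy witnessing this for $G_M$. For each member $Z$ let $X=\{x\mid x^\circ\in Z\}$. The non-empty sets $X$ form a hierarchy on $V$. At most $u$ points $x\in X$ have $x^\bullet\notin Z$, because their edges $x^\circ x^\bullet$ give an identity submatrix across the cut at $Z$. Likewise, for each $\lambda$, at most $u$ points $y\notin X$ have $y^\lambda\in Z$. After these rows and columns are deleted, $A_\lambda[X,V\setminus X]$ is a submatrix of the adjacency matrix across that cut. Hence $\rho(X)\leq3u|\Sigma|$. Now apply Theorem \ref{thm:GGW}.
\end{proof}

\subsection{The depth is finite}
Until the end of the proof of Theorem \ref{thm:depth}, let $\C$ be a hereditary class of finite structures that is $n$-wqo for all $n$. Fix $w$ as in Lemma \ref{lem:width}, and fix a linked hierarchy $\T$ of width at most $w$ for each $M\in\C$.

Two points $x,x'$ of $X\in\T$ have the same \emph{type in $X$} if $e(x,z)=e(x',z)$ for all $z\notin X$. There are at most $2^{\rho(X)}$ types, and we number them by a map $t_X:X\to[2^w]$. For $X\subseteq X'$ in $\T$ there is a unique map $\pi_{XX'}:t_X(X)\to[2^w]$ with $t_{X'}=\pi_{XX'}\circ t_X$ on $X$. These maps compose: $\pi_{XX''}=\pi_{X'X''}\circ\pi_{XX'}$.

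The next lemma combines two known ideas. One is the use of linked decompositions in proofs of well-quasi-ordering \cite{GGW,Oum}. The other comes from \cite{DMT}: a wqo gives bounded witnesses of connectivity, and a bounded witness misses most parts of a long partition.

\begin{lemma}\label{lem:few}
There is $N$, depending only on $\C$ and $w$, with the following property. Suppose that $X_0\subsetneq\dots\subsetneq X_m$ are in $\T$, that $\rho(X_i)=r$ for all $i$, and that $\rho(Z)\geq r$ for all $Z\in\T$ between $X_0$ and $X_m$. Then at most $N$ of the maps $\pi_{X_iX_{i+1}}$ fail to be injective.
\end{lemma}
\begin{proof}
Consider triples $(M,X,Y)$ with $M\in\C$ and $X,Y\subseteq V$ disjoint, viewed as structures with three labels. Call a triple \emph{$r$-connected} if $\rho(Z)\geq r$ whenever $X\subseteq Z\subseteq V\setminus Y$. Up to isomorphism, the $r$-connected triples with no proper $r$-connected substructure form an antichain, which is finite as $\C$ is $3$-wqo. Let $N$ bound their sizes for all $r\leq w$.

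Since $\T$ is linked, $(M,X_0,V\setminus X_m)$ is $r$-connected. So it has an $r$-connected substructure on a set $S$ with $|S|\leq N$. For all but at most $N$ indices $i$, the set $S$ misses $X_{i+1}\setminus X_i$, and then
\[r\leq\rho(S\cap X_i,S\setminus X_i)\leq\rho(X_i,V\setminus X_{i+1})\leq\rho(X_i)=r.\]
For such $i$, the columns indexed by $V\setminus X_{i+1}$ span the column space of every $A_\lambda[X_i,V\setminus X_i]$. Two rows that agree on these columns are therefore equal. This says that $\pi_{X_iX_{i+1}}$ is injective.
\end{proof}

\begin{thm}\label{thm:depth}
A hereditary class of finite structures that is $n$-wqo for all $n$ has finite depth.
\end{thm}
\begin{proof}
We may assume that some member of $\C$ has two points. For disjoint $Y,Y'\in\T$ let
\[E(Y,Y')=\{(t_Y(y),e(y,y'),t_{Y'}(y'))\mid y\in Y,\ y'\in Y'\}.\]
As with quotients, this describes a function $t_Y(Y)\times t_{Y'}(Y')\to\Sigma$.

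For $0\leq r\leq w+1$ let $\T_r$ consist of $V$, the singletons, and all $X\in\T$ with $\rho(X)<r$. The \emph{$r$-children} of a non-singleton $U\in\T_r$ are the maximal members of $\T_r$ properly inside $U$. Let $\D_r$ be the class of all structures $(\Y,E)$, where $\Y$ is a non-empty set of $r$-children of a single $U$, in some $M\in\C$.

As $\T_{w+1}=\T$, the class $\D_{w+1}$ has depth at most $0$. As the $0$-children of $V$ are the singletons, $\C$ is reducible to $\D_0$. It remains to show, for $r\leq w$, that $\D_r$ is reducible to $\Sub(\D')$ for some $\D'$ reducible to $\D_{r+1}$.

\emph{The colouring.} Let $\Y$ be a set of $r$-children of $U$. Let $\mathcal S$ be the set of members of $\T_{r+1}$ lying strictly between some $r$-child of $U$ and $U$. Every member of $\T$ in such a position has $\rho\geq r$, so the members of $\mathcal S$ have $\rho=r$.

For $Z\in\mathcal S$, list the members of $\mathcal S$ containing $Z$ as $Z=Z_0\subsetneq\dots\subsetneq Z_m$. Let $j(Z)$ be the number of maps $\pi_{Z_iZ_{i+1}}$ that are not injective. By Lemma \ref{lem:few}, $j(Z)\leq N$. Let $Z^*$ be the largest $Z_i$ with $j(Z_i)=j(Z)$, so that $\pi_{ZZ^*}$ is injective. For $Z\in\mathcal S$ and $Y\in\Y$ put
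\[\gamma(Z)=(j(Z),\pi_{ZZ^*}),\qquad\gamma(Y)=\ast,\qquad c(Y)=\{(j(Z),\pi_{YZ^*})\mid Y\subseteq Z\in\mathcal S\}.\]
Both $\gamma$ and $c$ take values in finite sets that depend only on $w$ and $N$.

The members of $\mathcal S$ containing $Y$ form a chain, and on this chain $j(Z)$ determines $Z^*$. It follows that if $Z=Y$ or $Y\subseteq Z\in\mathcal S$, then $\pi_{YZ}$ is given by a fixed rule in terms of $c(Y)$ and $\gamma(Z)$. Indeed, it is the identity in the first case and $\pi_{ZZ^*}^{-1}\circ\pi_{YZ^*}$ in the second.

\emph{The structure $d$.} For distinct $Y,Y'\in\Y$ let $X$ be the least member of $\mathcal S\cup\{U\}$ containing both. They lie in distinct $(r+1)$-children $Z\supseteq Y$ and $Z'\supseteq Y'$ of $X$. Here $Z=Y$ or $Z\in\mathcal S$, and similarly for $Z'$. Put
\[d(Y,Y')=(\gamma(Z),E(Z,Z'),\gamma(Z')).\]
We have
\[E(Y,Y')=\{(a,\lambda,b)\mid(\pi_{YZ}(a),\lambda,\pi_{Y'Z'}(b))\in E(Z,Z')\},\]
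and this remains true if an identity map is given the whole domain $[2^w]$. So $E(Y,Y')$ is a fixed function of $c(Y)$, $d(Y,Y')$ and $c(Y')$, as \eqref{eq:red} requires.

\emph{The laminar family.} The non-empty sets $\{Y\in\Y\mid Y\subseteq X\}$, for $X\in\mathcal S$, form a laminar family. They are intervals of $(\Y,d)$: if $Y'\not\subseteq X$, then the pair $(Z,Z')$ above is the same for all $Y\subseteq X$.

Take a flat set with at least two elements, and let $X$ be the least member of $\mathcal S\cup\{U\}$ containing them all. By flatness they lie in distinct $(r+1)$-children of $X$. So the structure that $d$ induces on a flat set arises from a member of $\D_{r+1}$ by giving each point a value of $\gamma$ and adding the values of the two endpoints to each letter. The class $\D'$ of all structures arising in this way is reducible to $\D_{r+1}$, and $(\Y,d)\in\Sub(\D')$.
\end{proof}

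For partial orders two labels are enough. We use Gallai's theorem (\cite{Gallai}, see also \cite{Kelly}): if $P$ is a finite indecomposable partial order, then the only orders on the same set with the same comparability graph are $P$ and its reverse. Brignall and Vatter \cite{BV} use it similarly for permutations.

\begin{cor}\label{cor:posetdepth}
A hereditary $2$-wqo class $\C$ of finite partial orders has finite depth.
\end{cor}
\begin{proof}
The comparability graphs of members of $\C$ form a hereditary $2$-wqo class, which is $n$-wqo for all $n$ by Theorem \ref{thm:DMT}. Let $\mathcal I$ consist of the indecomposable members of $\C$ with at least three points. Each has a pair $u<v$, and we mark $u$ and $v$ with two different marks. Suppose that $P,P'\in\mathcal I$ and that $\varphi$ embeds the graph of $P$ in that of $P'$, preserving marks. The order of $P'$, pulled back along $\varphi$, is $P$ or its reverse, and the marks exclude the reverse. So $\varphi$ is an order embedding. Hence $\mathcal I$ is $n$-wqo for all $n$.

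Let $\D$ consist of the suborders of members of $\mathcal I$ and the orders with at most two points. Using one more label for deleted points, we see that $\D$ is $n$-wqo for all $n$. It has finite depth by Theorem \ref{thm:depth}, and $\C\subseteq\Sub(\D)$ by Lemma \ref{lem:sub}.
\end{proof}

\section{Decomposition trees}\label{sec:trees}

\begin{defn}
We call $M$ a \emph{$k$-linear sum} of its substructures $B_i$ $(i\in L)$ if these partition $V$, the set $L$ is linearly ordered, and there are $c:V\to[k]$ and $g:[k]^2\to\Sigma$ with
\begin{equation}\label{eq:lin}
e(x,y)=g(c(x),c(y))\qquad(x\in B_i,\ y\in B_j,\ i<j).
\end{equation}
Let $\Lin_k(\mathbb B)$ be the class of $\sigma$-scattered structures that are $k$-linear sums of members of $\mathbb B$. No condition is placed on $L$.
\end{defn}

\begin{defn}
Let $\OO$ be a class of structures over $\Sigma^{(k)}$. An \emph{$\OO$-decomposition} of $M$ consists of a colouring $c:V\to[k]$ and partitions $\PP_m$ $(m\in\omega)$ of $V$ into $c$-intervals such that:
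\begin{itemize}
\item $\PP_0=\{V\}$, and $\PP_{m+1}$ refines $\PP_m$;
\item $M/\{Y\in\PP_{m+1}\mid Y\subseteq X\}\in\OO$ for every non-singleton $X\in\PP_m$;
\item for every $x\in V$ there is $m$ with $\{x\}\in\PP_m$.
\end{itemize}
\end{defn}

The aim of this section is the following theorem.

\begin{thm}\label{thm:decomp}
If $\C$ has depth at most $n+1$, then there are $\ell\in\omega$ and a class $\D'$ of depth at most $n$ such that every member of $\C^\sigma$ has a $\Lin_\ell(\D'^\sigma)$-decomposition.
\end{thm}

Let $k$ and $\theta$ reduce $\C$ to $\Sub(\D)$, where $\D$ has depth at most $n$ and alphabet $\Gamma$. For $\alpha,\beta\subseteq[k]$ and $\gamma\in\Gamma$ put
\[\theta'(\alpha,\gamma,\beta)=\{(a,\theta(a,\gamma,b),b)\mid a\in\alpha,\ b\in\beta\}.\]
Let $\D'$ be the class of structures $(S,e')$ over $\Sigma^{(k)}$ such that $e'(x,y)=\theta'(\alpha_x,d(x,y),\alpha_y)$ for some $(S,d)\in\D$ and some sets $\alpha_x\subseteq[k]$. It is reducible to $\D$, so it has depth at most $n$. Put $\ell=2^k|\Gamma|$ and $\OO=\Lin_\ell(\D'^\sigma)$. For the rest of the section fix $M=(V,e)\in\C^\sigma$.

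\subsection{Two ways of splitting a $c$-interval}

\begin{lemma}\label{lem:compact}
There are $c:V\to[k]$, a structure $(V,d)$ satisfying \eqref{eq:red}, and a laminar family $\LL$ of intervals of $(V,d)$, such that $(S,d)\in\D$ for every finite flat set $S$.
\end{lemma}
\begin{proof}
Such $c_F$, $d_F$ and $\LL_F$ exist for each finite non-empty $F\subseteq V$. Take an ultrafilter on these sets $F$ such that each point lies in almost all $F$. Let $c$ and $d$ be the pointwise limits of $c_F$ and $d_F$. Let $\LL$ consist of the non-empty sets of the form $\{x\mid x\in X_F\text{ for almost all }F\}$, where $X_F\in\LL_F\cup\{\emptyset\}$.

A failure of \eqref{eq:red}, of laminarity or of the interval property involves at most three points, so it would occur for almost all $F$. Let $S$ be finite. If for almost all $F$ some $X_F\in\LL_F$ contains two points of $S$ but not all, then the same is true of the limit of the $X_F$. So if $S$ is flat for $\LL$, then for almost all $F$ it is flat for $\LL_F$, and $(S,d)=(S,d_F)\in\D$.
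\end{proof}

Fix such $c$, $d$ and $\LL$. Singletons are flat, so $\D'$ contains the one-point structure. The first way of splitting follows a maximal chain of intervals, as in \cite{Tse,McKay}.

\begin{lemma}\label{lem:branch}
Let $X$ be a $c$-interval with $|X|\geq2$, and let some of its subsets be designated \emph{heavy}. There is a partition $\Y$ of $X$ into at least two $c$-intervals such that $M/\Y\in\OO$, and every heavy non-singleton part is disjoint from some heavy $c$-interval contained in $X$.
\end{lemma}
\begin{proof}
Extend the non-empty traces of $\LL$ on $X$ to a maximal laminar family $\mathcal M$ of intervals of $(X,d)$. By maximality, $\mathcal M$ contains $X$ and its singletons and is closed under unions of non-empty chains. By \eqref{eq:red} its members are $c$-intervals of $M$.

Choose a maximal chain $\K_0$ among the heavy members of $\mathcal M$, and extend it to a maximal chain $\K$ of $\mathcal M$. A member of $\mathcal M$ containing a member of $\K$ meets every member of $\K$, and so belongs to $\K$.

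Let $x\in X$. If $\{x\}\in\K$, put $Y_x=\{x\}$. Otherwise let $Y_x$ be the union of the members of $\mathcal M\setminus\K$ containing $x$. In this case some $K\in\K$ omits $x$, and all the sets in the union are disjoint from $K$. So $Y_x$ is a maximal member of $\mathcal M\setminus\K$. The sets $Y_x$ form a partition $\Y$ of $X$ into proper subsets, and each member of $\K$ is a union of parts. A heavy non-singleton part is not in $\K_0$, so by the maximality of $\K_0$ it is disjoint from some member of $\K_0$.

It remains to show that $M/\Y\in\OO$. The quotient is $\sigma$-scattered by Lemma \ref{lem:quot}. Between distinct parts $d$ has a constant value $d(Y,Y')$, and
\begin{equation}\label{eq:quot}
e^c(Y,Y')=\theta'(c(Y),d(Y,Y'),c(Y')).
\end{equation}
Write $Y\preceq Y'$ if every member of $\K$ containing $Y'$ contains $Y$. This is a total quasi-order, and we call its equivalence classes \emph{blocks}. If $Y,Y''\prec Y'$, then some member of $\K$ contains $Y$ and $Y''$ and misses $Y'$. So for $Y\prec Y'$ the letter $d(Y,Y')$ depends only on $Y'$. Call it $\delta(Y')$, choosing it arbitrarily if there is no such $Y$. By \eqref{eq:quot}, the colouring $Y\mapsto(c(Y),\delta(Y))$ makes $M/\Y$ an $\ell$-linear sum of the blocks.

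Choose one point from each of finitely many parts in one block. If a member of $\LL$ contains two of these points, then its trace on $X$ meets two parts. The trace therefore lies in $\K$ and contains the whole block. So the chosen set is flat. By Lemma \ref{lem:compact} and \eqref{eq:quot}, each block lies in $\D'^\sigma$.
\end{proof}

The second way of splitting ignores $\LL$. It will release the points that $\LL$ buries infinitely deep.

\begin{lemma}\label{lem:gsplit}
Let $X$ be a $c$-interval and $g:[k]^2\to\Sigma$. There is a partition $\Y$ of $X$ into $c$-intervals, with $M/\Y\in\OO$, that has the following property. If $W\subseteq X$ and $e(v,z)=g(c(v),c(z))$ for all $v\in W$ and $z\in X\setminus W$, then $W$ is a union of parts.
\end{lemma}
\begin{proof}
For distinct $x,y\in X$ draw an arc $x\to y$ when $e(x,y)\neq g(c(x),c(y))$. Let $\Y$ be the set of strongly connected components. Reachability partially orders $\Y$, so we can order $\Y$ linearly with no arc going from an earlier part to a later one. Then \eqref{eq:lin} holds between parts. Hence the parts are $c$-intervals, and the colouring $Y\mapsto c(Y)$ makes $M/\Y$ an $\ell$-linear sum of single points. It is $\sigma$-scattered by Lemma \ref{lem:quot}. No arc leaves a set $W$ as in the statement, so $W$ is a union of parts.
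\end{proof}

\subsection{Every point is reached}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Write $V=\bigcup_{p\in\omega}A_p$, where each $A_p$ is scattered in $M$ and $c$ is constant on it. A \emph{task} is a finite set $F\subseteq\omega$ or a map $g:[k]^2\to\Sigma$. Fix an $\omega$-sequence in which every task occurs infinitely often. Put $\PP_0=\{V\}$, and obtain $\PP_{m+1}$ by partitioning each non-singleton $X\in\PP_m$ as follows.
\begin{itemize}
\item If the $m$th task is $F$, use Lemma \ref{lem:branch}, calling $Y\subseteq X$ heavy when $\rk(Y\cap A_p)=\rk(X\cap A_p)$ for all $p\in F$.
\item If the $m$th task is $g$, use Lemma \ref{lem:gsplit}.
\end{itemize}
Fix $x\in V$ and let $X_m$ be the member of $\PP_m$ containing it. We must show that some $X_m$ is a singleton. Suppose not. Then $X_{m+1}\subsetneq X_m$ whenever the $m$th task is a finite set, so the sequence is not eventually constant.

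Let $W=\bigcap_mX_m$. For each $a\in c(W)$ choose $p_a$ such that $A_{p_a}$ contains a point of $W$ of colour $a$. Let $F=\{p_a\mid a\in c(W)\}$. The ranks $\rk(X_m\cap A_{p_a})$ are ordinals that do not increase with $m$. So we can choose $m$ such that the $m$th task is $F$ and all these ranks are constant from $m$ onwards. At stage $m$, every $X_{m'}$ with $m'\geq m$ is then heavy. By Lemma \ref{lem:branch} there is a heavy $c$-interval $Y\subseteq X_m$ disjoint from $X_{m+1}$. Being heavy, $Y$ contains a point $y_a\in A_{p_a}$ for each $a\in c(W)$.

We claim that
\begin{equation}\label{eq:twin}
e(v,z)=e(y_{c(v)},z)\qquad(v\in W,\ z\in X_{m+1}\setminus W).
\end{equation}
Let $a=c(v)$, and choose $m'>m$ with $z\notin X_{m'}$. Both $X_{m'}$ and $Y$ are $c$-intervals omitting $z$. So $e(\cdot,z)$ has the constant value $e(v,z)$ on $X_{m'}\cap A_{p_a}$, and the constant value $e(y_a,z)$ on $Y\cap A_{p_a}$. These two subsets of $X_m\cap A_{p_a}$ have the same rank as that set. By Lemma \ref{lem:rank} they are not separated, which proves \eqref{eq:twin}.

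Since $y_a$ lies outside the $c$-interval $X_{m+1}$, the right side of \eqref{eq:twin} depends only on $c(v)$ and $c(z)$. So it equals $g(c(v),c(z))$ for some $g:[k]^2\to\Sigma$. Choose $m''>m$ whose task is $g$. By Lemma \ref{lem:gsplit}, $W$ is a union of members of $\PP_{m''+1}$, and so $X_{m''+1}\subseteq W$. The sequence is therefore eventually constant, a contradiction.
\end{proof}

\section{The construction is well-behaved}\label{sec:wb}

\subsection{Linear sums}
An antichain of size $2^{\aleph_0}$ is $\sigma$-scattered, yet it is a linear sum of points over the real line. So we must reorder a linear sum before applying Theorem \ref{thm:kriz}.

\begin{lemma}\label{lem:reorder}
Let a $\sigma$-scattered structure $M$ be a $k$-linear sum of $B_i$ $(i\in L)$. Then $L$ can be reordered, keeping \eqref{eq:lin} true, so that it becomes a countable union of suborders not embedding $\mathbb{Q}$.
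\end{lemma}
\begin{proof}
Let $\alpha_i=c(B_i)$. Say that $\alpha,\beta\subseteq[k]$ \emph{commute} if $g(a,b)=\overline{g(b,a)}$ for all $a\in\alpha$ and $b\in\beta$. If $\alpha_i$ and $\alpha_j$ commute, then \eqref{eq:lin} holds between $B_i$ and $B_j$ whichever is placed first.

Put $i\approx j$ if $i=j$, or if $\alpha_i=\alpha_j$ and this set commutes with $\alpha_l$ for every $l$ in the closed interval between $i$ and $j$. This is an equivalence relation. Suppose that $i<j$ and that $\alpha_i,\alpha_j$ do not commute, and let $i'\approx i$ and $j'\approx j$. Then $j$ is not in the closed interval between $i$ and $i'$, so $i'<j$. Similarly $i'$ is not in the closed interval between $j$ and $j'$, so $i'<j'$.

Choose a set $J$ of representatives of the classes. Arrange the classes in the order of their representatives, and well-order each class. Pairs that do not commute keep their order, so \eqref{eq:lin} still holds. A sum of well-orders over an order not embedding $\mathbb{Q}$ does not embed $\mathbb{Q}$. So it suffices to cover $J$ by countably many sets not embedding $\mathbb{Q}$.

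Partition $V$ into scattered sets $A_n$, and choose $x_i^a\in B_i$ of colour $a$ for each $a\in\alpha_i$. Divide $J$ into countably many sets according to $\alpha=\alpha_i$ and the sets $A_n$ containing the points $x_i^a$. Suppose that one of these sets contains a copy $D$ of $\mathbb{Q}$. Choose a non-empty open interval $I$ of $D$ such that, for each $a\in\alpha$, the rank of $\{x_h^a\mid h\in I'\}$ is the same for all non-empty open intervals $I'\subseteq I$.

Take $i<j$ in $I$. As $i\not\approx j$, there are $l\in L$ with $i\leq l\leq j$, a point $z\in B_l$ and a colour $a\in\alpha$ such that $g(a,c(z))\neq\overline{g(c(z),a)}$. Then $z$ separates $\{x^a_h\mid h\in I,\ h<i\}$ from $\{x^a_h\mid h\in I,\ h>j\}$. This contradicts Lemma \ref{lem:rank}.
\end{proof}

\begin{lemma}\label{lem:linwb}
If $\mathbb B$ is well-behaved, then so is $\Lin_k(\mathbb B)$.
\end{lemma}
\begin{proof}
Given $(M,q)\in\Lin_k(\mathbb B)(Q)$, take a representation as in Lemma \ref{lem:reorder}. Give each point $x$ the label $((g,c(x)),q(x))\in F\times Q$, where $F$ is the finite antichain of possible first coordinates. Then label $i\in L$ by $B_i\in\mathbb B(F\times Q)$.

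An embedding between two such labelled linear orders provides embeddings between summands that preserve $g$ and $c$. By \eqref{eq:lin}, their union is an embedding of the $Q$-labelled structures. So a bad array $f$ in $\Lin_k(\mathbb B)(Q)$ gives a bad array of labelled linear orders. By Theorem \ref{thm:kriz}(1) this has a witness in $\mathbb B(F\times Q)$, which in turn has a witness in $F\times Q$. Remark \ref{rk:GP} gives a witness for $f$.
\end{proof}

\subsection{The main theorem}

\begin{lemma}\label{lem:treewb}
If $\OO$ is a well-behaved class over $\Sigma^{(k)}$, then the class of structures that have an $\OO$-decomposition is well-behaved.
\end{lemma}
\begin{proof}
Given $(M,q)$ and a decomposition, form the tree of pairs $(m,X)$ with $X\in\PP_m$, keeping each singleton only at the first level where it appears. The children of a non-leaf node carry their quotient, so this is an $\OO$-structured tree. Its leaves correspond to the points of $M$. Label the leaf $x$ by $(c(x),q(x))$, and label every other node by $(0,q(x_0))$ for a fixed $x_0\in V$. First coordinates are ordered as an antichain.

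An embedding $\varphi$ between two such labelled trees sends leaves to leaves, preserves $c$, and does not decrease $q$. Let $x\neq y$ be leaves with meet $t$, lying in children $Y$ and $Z$ of $t$. Then $\varphi(x)$ and $\varphi(y)$ lie in distinct children $Y'$ and $Z'$ of $\varphi(t)$ with $e^c(Y',Z')=e^c(Y,Z)$. As colours are preserved, $e(\varphi(x),\varphi(y))=e(x,y)$.

So a bad array of labelled structures gives a bad array of labelled trees. Theorem \ref{thm:kriz}(2) and Remark \ref{rk:GP} give a witness.
\end{proof}

\begin{thm}\label{thm:main}
For a hereditary class $\C$ of finite structures the following are equivalent.
\begin{enumerate}
\item $\C$ is $n$-wqo for every $n$.
\item $\C$ has finite depth.
\item $\C^\sigma$ is well-behaved.
\end{enumerate}
If $\C$ is a class of partial orders or of graphs, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\C$ is $2$-wqo.
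\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:depth} gives (1)$\Rightarrow$(2). We have (3)$\Rightarrow$(1) because $\C\subseteq\C^\sigma$, and (1)$\Rightarrow$(4) is trivial. For graphs (4)$\Rightarrow$(1) is Theorem \ref{thm:DMT}, and for partial orders (4)$\Rightarrow$(2) is Corollary \ref{cor:posetdepth}.

For (2)$\Rightarrow$(3) we show by induction on $n$ that $\C^\sigma$ is well-behaved for every class $\C$ of depth at most $n$, over any alphabet and hereditary or not. A single point is trivially well-behaved, and a structure with at most two points is a $1$-linear sum of points. So Lemma \ref{lem:linwb} gives the case $n=0$. If $\C$ has depth at most $n+1$, take $\ell$ and $\D'$ from Theorem \ref{thm:decomp}. Then $\D'^\sigma$ is well-behaved by induction, $\Lin_\ell(\D'^\sigma)$ by Lemma \ref{lem:linwb}, and $\C^\sigma$ by Lemma \ref{lem:treewb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
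Let $\C$ be the class of finite suborders of members of $\mathbb{K}$. Since $\mathbb{K}\subseteq\C^\sigma$, Theorem \ref{thm:main} gives (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) always holds. If (2) holds then $\mathbb{K}$ is $3$-wqo. Using the third label for the points outside a given finite suborder shows that $\C$ is $2$-wqo.
\end{proof}

\section{Corollaries and conclusions}\label{sec:cor}

We begin with Pouzet's question. The answer needs a weaker hypothesis, and has a stronger conclusion, than the question asks for.

\begin{cor}
Let $\mathbb{P}$ be a $2$-wqo class of finite partial orders, for instance one that preserves bqo. Then the class of countable partial orders whose finite suborders all lie in $\mathbb{P}$ is well-behaved, and in particular bqo. The same holds for graphs.
\end{cor}
\begin{proof}
Countable structures are $\sigma$-scattered. Apply Theorem \ref{thm:main} to the largest hereditary subclass of $\mathbb{P}$.
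\end{proof}

Next we check that Definition \ref{def:scat} covers the earlier notions. A \emph{sum} over a partial order $I$ is obtained by substituting a non-empty partial order for each point of $I$.

\begin{prop}\label{prop:scope}
\begin{enumerate}
\item A chain in a partial order $P$ is scattered in $P$ if and only if it does not embed $\mathbb{Q}$. So for linear orders $\sigma$-scattered has its usual meaning.
\item In a well-founded tree, a downward closed set that does not embed $2^{<\omega}$ is scattered. So Laver's $\sigma$-scattered trees, which are countable unions of such sets, are $\sigma$-scattered.
\item Let $P$ be a sum over a $\sigma$-scattered partial order $I$, or a $k$-linear sum over a $\sigma$-scattered linear order $I$. If the summands $B_i$ are $\sigma$-scattered, then so is $P$.
\item Let $P_0\subseteq P_1\subseteq\cdots$ be $\sigma$-scattered, where $P_{n+1}$ is a sum over $P_n$ in which each point of $P_n$ lies in its own summand. Then $\bigcup_nP_n$ is $\sigma$-scattered.
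\end{enumerate}
\end{prop}
\begin{proof}
(1) A copy of $\mathbb{Q}$ can be split repeatedly at its own points. Conversely, any point cuts a chain into convex pieces. So a splitting tree in a chain can be reindexed to have $A_{s0}<A_{s1}$ for all $s$. Choose a point of $A_{u01}$ for every finite concatenation $u$ of the words $00$ and $11$. These points form a copy of $\mathbb{Q}$.

(2) Let $A$ be downward closed and let $B\subseteq A$ be non-scattered. Some $z_0$ separates two non-scattered subsets of $B$. By (1) neither lies below $z_0$, so one lies above $z_0$ and the other is incomparable with it. Repeat with the latter set to obtain $z_1,z_2,\dots$, all in $A$. We never have $z_{i+1}\geq z_i$, so by well-foundedness some $z_i$ and $z_{i+1}$ are incomparable. Each has a non-scattered subset of $B$ above it, and if $B$ lies above a node $t$ then so do $z_i$ and $z_{i+1}$. Iterating embeds $2^{<\omega}$ in $A$.

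(3) In the case of a sum, give all points one colour. Then $P$ is covered by countably many sets $A=\bigcup_{i\in J}C_i$ of a single colour, with $J$ scattered in $I$ and each $C_i$ scattered in $B_i$. Suppose that such an $A$ has a splitting tree $(A_s)$. Let $J_s=\{i\mid A_s\cap B_i\neq\emptyset\}$, and let $B_{j_s}$ contain a point separating $A_{s0}$ and $A_{s1}$. Then $j_s$ separates $J_{s0}\setminus\{j_s\}$ and $J_{s1}\setminus\{j_s\}$ in $I$, unless one of them is empty.

If some $J_s$ is finite, take one of least size. For all $t$ extending $s$ we have $J_t=J_s$, which forces $J_s=\{j_t\}$. So $C_{j_s}$ is not scattered in $B_{j_s}$. If every $J_s$ is infinite, remove from $J_s$ the points $j_t$ for all proper initial segments $t$ of $s$. This gives a splitting tree in $J$. Both cases are contradictions.

(4) The union is a sum over each $P_n$. By the argument for (3), with each $C_i$ a singleton, a set scattered in $P_n$ is scattered in the union.
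\end{proof}

\begin{remark}
Suppose that $\mathbb{L}$ and $\mathbb{P}$ are closed under suborders and consist of $\sigma$-scattered orders. By \cite[Section 7]{McKay}, the members of $\MLP$ are built from points by sums over certain orders $H_\eta$, followed by unions as in (4). Each $H_\eta$ is a $3$-linear sum of members of $\mathbb{P}$ over a $\sigma$-scattered linear order. So the members of $\MLP$ are $\sigma$-scattered. By Lemma \ref{lem:sub} their finite suborders lie in $\Sub(\D)$, where $\D$ is the class of finite members of $\mathbb{P}$. If $\D$ is $2$-wqo it has finite depth, and then $\MLP$ is well-behaved by Theorem \ref{thm:main}. In the same way, the first four rows of the table in the introduction correspond to finite classes $\D$.
\end{remark}

For an arbitrary well-behaved $\mathbb{L}$, we can combine our theorem with McKay's.

\begin{cor}
Let $\mathbb{L}$ be a well-behaved class of linear orders and $\mathbb{P}$ a class of $\sigma$-scattered partial orders, both closed under suborders. If the finite members of $\mathbb{P}$ are $2$-wqo, then $\MLP$ is well-behaved.
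\end{cor}
\begin{proof}
By Theorem \ref{thm:intro}, $\mathbb{P}$ is well-behaved. So the main theorem of \cite{McKay} applies.
\end{proof}

McKay asks whether there is an infinite well-behaved class of indecomposable orders, and whether $\{P\}$ can be well-behaved for an infinite indecomposable $P$. Theorem \ref{thm:intro} identifies all the $\sigma$-scattered examples. Here is an elementary family of them.

\begin{ex}
For a $\sigma$-scattered linear order $L$, let $H(L)$ have points $a_i,b_i$ $(i\in L)$, with $a_i<b_j$ when $i\leq j$ and no other strict comparabilities. Its comparability graph is connected and bipartite. So a proper interval has a common neighbour outside it, lies on one side, and consists of points with the same neighbours. It is therefore a singleton, and $H(L)$ is indecomposable. Also $H(L)$ is a $2$-linear sum of the chains $\{a_i,b_i\}$. By Proposition \ref{prop:scope} and Lemma \ref{lem:linwb}, the class of all $H(L)$ is well-behaved. It has members of every infinite cardinality.
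\end{ex}

\begin{remark}
Two labels in Theorem \ref{thm:intro} cannot be reduced to one. The suborders of finite fences are wqo, but fences with marked endpoints contain an infinite antichain.

Nor can the restriction to $\sigma$-scattered orders be dropped, since the suborders of $\mathbb{R}$ are not wqo \cite{DM}. For linear orders it is consistently necessary. Lamei Ramandi and Moore \cite{LRM} obtained, from a supercompact cardinal, a model with no minimal non-$\sigma$-scattered linear order. There every non-$\sigma$-scattered linear order $L$ has a strictly descending sequence of suborders, so $\{L\}$ is not even $2$-wqo.
\end{remark}

Our methods leave the following questions open.
\begin{enumerate}
\item Is it consistent that every well-behaved class of partial orders consists of $\sigma$-scattered orders? In such a model Theorem \ref{thm:intro} would describe all well-behaved classes of partial orders.
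\item Does (4) imply (1) in Theorem \ref{thm:main} for every alphabet?
\item Does the countable case of (1)$\Rightarrow$(3) hold for relations of higher arity?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BHMHY} O. Bousquet, S. Hanneke, S. Moran, R. van Handel and A. Yehudayoff, \emph{A theory of universal learning}, Proc. STOC 2021.
\bibitem{BV} R. Brignall and V. Vatter, \emph{Labelled well-quasi-order for permutation classes}, Comb. Theory 2 (2022).
\bibitem{Cor} E. Corominas, \emph{On better quasi-ordering countable trees}, Discrete Math. 53 (1985), 35--53.
\bibitem{DL} M. Dumas and A. Lopez, \emph{Well-quasi-ordered classes of bounded clique-width}, LICS 2026, LIPIcs 380, 38:1--38:24; arXiv:2601.18571.
\bibitem{DMT} J. Duron, N. M\"ahlmann and S. Toru\'nczyk, \emph{Hereditary 2-WQO graph classes have bounded clique-width}, preprint (2026), arXiv:2607.10939.
\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Concerning similarity transformations of linearly ordered sets}, Bull. Amer. Math. Soc. 46 (1940), 322--326.
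\bibitem{Gallai} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.
\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic 38 (1973), 193--198.
\bibitem{GGW} J. F. Geelen, A. M. H. Gerards and G. Whittle, \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B 84 (2002), 270--290; with a correction by the authors (2006).
\bibitem{Kelly} D. Kelly, \emph{Comparability graphs}, in Graphs and Order, Reidel, 1985, 3--40.
\bibitem{Kriz} I. K\v{r}\'{\i}\v{z}, \emph{Proving a witness lemma in better-quasiordering theory: the method of `extensions'}, Math. Proc. Cambridge Philos. Soc. 106 (1989), 253--262.
\bibitem{LRM} H. Lamei Ramandi and J. T. Moore, \emph{There may be no minimal non $\sigma$-scattered linear orders}, Math. Res. Lett. 25 (2018).
\bibitem{Laver1} R. Laver, \emph{On Fra\"{\i}ss\'e's order type conjecture}, Ann. of Math. 93 (1971), 89--111.
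\bibitem{Laver2} R. Laver, \emph{Better-quasi-orderings and a class of trees}, in Studies in Foundations and Combinatorics, Academic Press, 1978, 31--48.
\bibitem{McKay} G. McKay, \emph{On better-quasi-ordering classes of partial orders}, arXiv:1408.0315.
\bibitem{NW} C. St. J. A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. 61 (1965), 697--720.
\bibitem{Oum} S. Oum, \emph{Rank-width and well-quasi-ordering}, SIAM J. Discrete Math. 22 (2008), 666--682.
\bibitem{OS} S. Oum and P. Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B 96 (2006), 514--528.
\bibitem{Pouzet} M. Pouzet, \emph{Applications of well quasi-ordering and better quasi-ordering}, in Graphs and Order, Reidel, 1985, 503--519.
\bibitem{Thomas} R. Thomas, \emph{Well-quasi-ordering infinite graphs with forbidden finite planar minor}, Trans. Amer. Math. Soc. 312 (1989), 279--313.
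\bibitem{Tse} S. Thomass\'e, \emph{On better-quasi-ordering countable series-parallel orders}, Trans. Amer. Math. Soc. 352 (2000), 2491--2505.
\end{thebibliography}

\end{document}
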